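\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\entry}[1]{\par\medskip\noindent\textsf{(#1)}\ }

\begin{document}

\title{Projective Crepant Resolutions of Abelian Quotient\\
C.I.-Singularities: A Proof Without Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Dais, Henk and Ziegler showed that an abelian quotient $\C^d/G$ which is a
complete intersection has a torus-equivariant, projective, crepant resolution.
Their proof rests on Watanabe's classification of these quotients, and the
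later proof of Dais, Haase and Ziegler on Nakajima's classification of toric
complete intersections. We give a short proof which needs neither. Squaring
the variables in the binomial equations of $\C^d/G$ reveals that these
equations are in triangular form, and the resolution is then built one
coordinate at a time. The same argument applies to all normal affine toric
complete intersections.
\end{abstract}

\section{Introduction}

\noindent
The McKay correspondence relates a finite group $G\subset\mathrm{SL}(d,\C)$ to
the geometry of the crepant resolutions of $\C^d/G$. From dimension $4$ on,
such resolutions may fail to exist, and one looks for conditions on $G$ which
provide them. Dais, Henk and Ziegler \cite[Thm.~1.2]{DHZ} found one that works
in every dimension: $G$ is abelian and the quotient is a complete intersection
(``c.i.'').

\begin{theorem}\label{Main}
Let $d\ge2$, and let $G\subset\mathrm{SL}(d,\C)$ be a finite abelian group such
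that $X=\C^d/G$ is a complete intersection. Then $X$ has a torus-equivariant,
projective, crepant resolution.
\end{theorem}

\noindent
The proof in \cite{DHZ} starts from Watanabe's classification \cite{Wata} of
the groups in question, converts the classifying forests into iterated joins
and dilations of simplices, and glues balanced triangulations of these. The
simplest earlier proof known to us is that of Dais, Haase and Ziegler
\cite{DHaZ}, which covers all toric local complete intersections. It combines
a short lemma on triangulations, later called the Chimney Lemma
\cite[Thm.~2.8]{HPPS}, with Nakajima's classification \cite{Nak}. In both
proofs the c.i.-hypothesis is handled by a classification theorem which is the
subject of a separate paper.\medskip

\noindent
Here we replace the classification by two short lemmas on the binomial
equations $a_i-b_i$ of $X$. The main one, Lemma~\ref{SQF}, states that the
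product $\prod_i(a_i+b_i)$ has a squarefree term. Its proof consists in
squaring the variables and cancelling the factors $a_i+b_i$ from
$a_i^2-b_i^2$. A dimension count (Lemma~\ref{CYC}) then puts the equations in
triangular order, and at this point the Chimney Lemma applies. Only the
textbook facts listed in \S\,\ref{GLOS} are used without proof.\medskip

\noindent
Several ideas are borrowed. The model for Lemma~\ref{SQF} is Fedder's
criterion \cite{Fed} in characteristic~$2$; as is customary in toric geometry
(cf.\ \cite{Payne}), a power map stands in for the Frobenius. In codimension
two, coprime squarefree terms were obtained by Dueck, Ho\c{s}ten and Sturmfels
\cite[\S\,2]{DHS} by means of Gale diagrams. Lemma~\ref{CYC} is a form of the
observation of Fischer and Shapiro \cite{FS} that the exponent matrix of a
toric complete intersection is ``dominating''. Lemma~\ref{CHIM} is the Chimney
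Lemma of \cite{DHaZ,HPPS}, reproved for completeness. Finally, Dais and Henk
\cite{DH} derived explicit equations \emph{from} Nakajima's classification.
Our contribution is to obtain the shape of the equations directly.\medskip

\noindent
After the preliminaries of \S\,\ref{GLOS}, we treat chimneys in
\S\,\ref{TRI} and the equations in \S\,\ref{EQS}. Theorem~\ref{Main} is
deduced in \S\,\ref{FIN}, and \S\,\ref{COM} contains the extension to other
toric singularities.\medskip

\noindent
As to terminology, a \emph{resolution} is a proper birational morphism
$f:Y\to X$ with $Y$ smooth. It is \emph{crepant} if $K_Y=f^*K_X$, and
\emph{projective} if some divisor on $Y$ is $f$-ample. Of the c.i.-hypothesis
we use only that the local ring of $X$ at the image of the origin is a
complete intersection. This holds whenever $X$, or its germ at that point, is
embedded as a complete intersection in an affine space.

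\section{Some standard facts}\label{GLOS}

\noindent\textsf{(a)}\ A lattice simplex in $\R^k$ is \emph{basic} if every
lattice point of its affine hull is an integral affine combination of its
vertices. Such a simplex contains no lattice points besides its vertices. Let
$P\subset\R^k$ be a lattice polytope. Any choice of \emph{heights}
$w:P\cap\Z^k\to\R$ induces a subdivision $\mathcal S_w$ of $P$, whose cells are
the projections of the lower faces of the convex hull of the points
$(v,w(v))$. Subdivisions of this form are called \emph{coherent}. If $w'$ is
close enough to $w$, then $\mathcal S_{w'}$ refines $\mathcal S_w$; and the
heights which induce triangulations are dense (see \cite[\S\,2.3]{DRS}). A
\emph{b.c.-triangulation} is a coherent triangulation into basic simplices.

\entry{b} Let $N$, $M$ be dual lattices of rank $d$, and let
$\sigma\subset N_\R$ be the cone over a lattice $(d-1)$-polytope $P$ lying in
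a hyperplane $\{h=1\}$, $h\in M$. \emph{The cones over the simplices of a
b.c.-triangulation of $P$ define a torus-equivariant, projective, crepant
resolution of $U_\sigma=\operatorname{Spec}\C[\sigma^\vee\cap M]$.} Indeed,
these cones subdivide $\sigma$, and the maximal ones are spanned by bases of
$N$. The heights, which may be taken rational, give a strictly convex support
function. As $h=1$ on all ray generators, $-\operatorname{div}(\chi^h)$ is the
invariant canonical divisor on both varieties. See
\cite[\S\S\,3.1, 3.4, 7.2, 8.2]{CLS}.

\entry{c} Let $A=\C[x_1,\dots,x_n]$ be graded by positive degrees of the
variables. \emph{If $n$ homogeneous elements of $A$ have the origin as their
only common zero, then each of them is a non-zero-divisor modulo the other
$n-1$.} This expresses the Cohen--Macaulay property of $A$
\cite[\S\,2.1]{BH}.

\entry{d} Let $G$ and $X$ be as in Theorem~\ref{Main}, and choose coordinates
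$y_1,\dots,y_d$ in which $G$ is diagonal. The ring $R=\C[y_1,\dots,y_d]^G$ is
spanned by the invariant monomials. Thus $X=U_\sigma$, where $M$ consists of
the exponents of the invariant Laurent monomials and $\sigma^\vee$ is the
positive orthant. Choose non-constant monomials $u_1,\dots,u_n$ generating
$R$, and write
\[
R=A/I,\qquad x_j\mapsto u_j,\qquad \deg x_j:=\deg u_j .
\]
This embeds $X$ in $\C^n$. The ideal $I$ is spanned by the differences of
monomials having the same image in $R$. The c.i.-property of a local ring does
not depend on its presentation \cite[Thm.~2.3.3]{BH}, so
$I/(x_1,\dots,x_n)I$ has dimension $r:=n-d$. By the graded Nakayama lemma, $r$
of these differences generate $I$:
\begin{equation}\label{BIN}
I=(f_1,\dots,f_r),\qquad f_i=a_i-b_i ,
\end{equation}
where $a_i$ and $b_i$ are monomials of the same positive degree.

\section{On b.c.-triangulations of chimneys}\label{TRI}

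\noindent
We need just one way of producing new triangulations from old ones.

\begin{lemma}[Chimney Lemma \cite{DHaZ,HPPS}]\label{CHIM}
Let $Q\subset\R^k$ be a lattice polytope with a b.c.-triangulation, and let
$\ell$ be an affine function with integer coefficients which is non-negative
on $Q$. Then the \emph{graph} $\{(q,\ell(q))\mid q\in Q\}$ and the
\emph{chimney}
\[
P=\{(q,t)\in Q\times\R\mid 0\le t\le\ell(q)\}
\]
are lattice polytopes with b.c.-triangulations.
\end{lemma}

\begin{proof}
The graph is lattice-equivalent to $Q$, and so is $P$ if $\ell$ vanishes on
$Q$. Assume therefore that $\dim P=\dim Q+1$. Let $\pi:P\to Q$ be the
projection and $\mathcal S_w$ the given triangulation. For
$\bs\in\mathcal S_w$, the set $\pi^{-1}(\bs)$ is the convex hull of the
lattice points $(v,0)$ and $(v,\ell(v))$, where $v$ runs through the vertices
of $\bs$. Hence $P$ is a lattice polytope, and the maximal cells of
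$\mathcal S_{w\circ\pi}$ are the $\pi^{-1}(\bs)$ with $\bs$ maximal. Add
$\varepsilon t^2$ to $w\circ\pi$, for a small $\varepsilon>0$, and perturb the
result slightly. By \S\,\ref{GLOS}\,\textsf{(a)} we get heights $w'$ which are
strictly convex along each fibre of $\pi$ and induce a triangulation refining
$\mathcal S_{w\circ\pi}$.

Let $\bs'\subset\pi^{-1}(\bs)$ be a maximal simplex of $\mathcal S_{w'}$. The
only lattice points of $\bs$ are its vertices, and $\dim\pi(\bs')=\dim Q$. So
$\pi$ maps the $\dim Q+2$ vertices of $\bs'$ onto the $\dim Q+1$ vertices of
$\bs$, and two of them lie in the same fibre. A lattice point strictly between
these two would be lifted below the lifted edge joining them, which is
impossible. Thus they differ by the last unit vector. Since $\bs$ is basic,
every lattice point of the affine hull of $\bs'$ is an integral affine
combination of the vertices of $\bs'$ plus an integral multiple of this unit
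vector. Hence $\bs'$ is basic.
\end{proof}

\section{From binomial equations to triangular systems}\label{EQS}

\noindent
In this section we show that the equations (\ref{BIN}), however they were
chosen, have a very special form.

\begin{theorem}[Triangular form]\label{RED}
After interchanging $a_i$ and $b_i$ for suitable $i$, and renumbering
equations and variables, there is a partition of $\{1,\dots,n\}$ into
consecutive non-empty intervals $B_0,B_1,\dots,B_r$ such that, for
$1\le i\le r$,
\[
a_i=\prod_{j\in B_i}x_j ,\qquad\text{and $b_i$ involves only variables $x_j$
with } j\in B_0\cup\dots\cup B_{i-1}.
\]
\end{theorem}

\noindent
The proof has two steps.\medskip

\noindent$\bullet$ \emph{First step.} We decide which term of $f_i$ is to be
called $a_i$.

\begin{lemma}\label{SQF}
One can choose one of the two monomials $a_i,b_i$ for each $i$ in such a way
that the product of the $r$ chosen monomials is squarefree.
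\end{lemma}

\begin{proof}
Let $\varphi:A\to A$ be the $\C$-algebra homomorphism $x_j\mapsto x_j^2$. It
squares every monomial, so
\[
\varphi(f_i)=(a_i+b_i)\,f_i .
\]
Put $l=|G|$. The monomials $y_1^l,\dots,y_d^l$ are invariant, and so is
$(y_1\cdots y_d)^{l-1}$, because $G\subset\mathrm{SL}(d,\C)$. Let
$g_1,\dots,g_d$ and $c$ be monomials of $A$ which represent them. Then:
\begin{itemize}
\item[(i)] the origin is the only common zero of
$f_1,\dots,f_r,g_1,\dots,g_d$;
\item[(ii)] $x_jc\in(f_1,\dots,f_r,g_1,\dots,g_d)$ for all $j$;
\item[(iii)]
$\varphi(c)\notin(f_1,\dots,f_r,\varphi(g_1),\dots,\varphi(g_d))$.
\end{itemize}
Here (i) holds because $g_k=y_k^l$ on $X$. For (ii), some $y_k$ divides $u_j$,
and then $u_j(y_1\cdots y_d)^{l-1}$ is $y_k^l$ times an invariant monomial.
For (iii), $(y_1\cdots y_d)^{2l-2}$ is divisible by none of the $y_k^{2l}$.

For $0\le i\le r$ consider the ideal
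\[
J_i=\bigl(f_1,\dots,f_i,\ \varphi(f_{i+1}),\dots,\varphi(f_r),\
\varphi(g_1),\dots,\varphi(g_d)\bigr)\ \supset\ J_0 .
\]
If $\xi$ is a zero of $J_0$, then $(\xi_1^2,\dots,\xi_n^2)=0$ by (i). So
\S\,\ref{GLOS}\,\textsf{(c)} applies to the $n$ listed generators of each
$J_i$. We claim that, for $p\in A$ and $1\le i\le r$,
\begin{equation}\label{CANCEL}
(a_i+b_i)\,p\in J_{i-1}\quad\Longrightarrow\quad p\in J_i .
\end{equation}
Indeed, write $J_{i-1}=K+(\varphi(f_i))$ and $J_i=K+(f_i)$, where $K$ is
generated by the other $n-1$ generators. If
$(a_i+b_i)p-q\,\varphi(f_i)\in K$, then multiplication by $f_i$ gives
$\varphi(f_i)(p-qf_i)\in K$. As $\varphi(f_i)$ is a non-zero-divisor modulo
$K$, we get $p-qf_i\in K$. This proves (\ref{CANCEL}).

Suppose now that none of the $2^r$ choices has a squarefree product. Then
\[
F:=(a_1+b_1)\cdots(a_r+b_r)\ \in\ (x_1^2,\dots,x_n^2).
\]
Applying $\varphi$ to (ii) gives $x_j^2\varphi(c)\in J_0$ for all $j$, whence
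$F\varphi(c)\in J_0$. Remove the $r$ factors of $F$ one after the other by
(\ref{CANCEL}). The result is $\varphi(c)\in J_r$, contrary to (iii).
\end{proof}

\noindent$\bullet$ \emph{Second step.} Changing the signs of some $f_i$, we
may now assume that $a_1\cdots a_r$ is squarefree. To order the equations,
draw an arrow $i\to i'$ whenever $a_i$ and $b_{i'}$ have a variable in common.

\begin{lemma}\label{CYC}
This directed graph on $\{1,\dots,r\}$ has neither loops nor directed cycles.
\end{lemma}

\begin{proof}
Suppose there is a directed cycle of length $k\ge1$, and pick a common
variable for each of its $k$ arrows. For every vertex $i$ of the cycle, both
$a_i$ and $b_i$ contain a picked variable. Therefore the set $Z\subset\C^n$
cut out by the picked variables and by the $r-k$ equations $f_i$ off the cycle
lies in $X$. Now $Z$ contains the origin and is defined by $r$ equations, so
$\dim Z\ge n-r=d$. As $X$ is irreducible of dimension $d$, we get $Z=X$. But
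no variable vanishes identically on $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{RED}]
By Lemma~\ref{CYC} we can number the equations so that $i\to i'$ implies
$i<i'$. Let $B_i$ be the set of indices of the variables in $a_i$, and $B_0$
the set of all remaining indices. Since $a_1\cdots a_r$ is squarefree, these
sets are disjoint and $a_i=\prod_{j\in B_i}x_j$. By our numbering, $b_i$ has
no variable in common with $a_i,\dots,a_r$. No $B_i$ is empty, since the
monomials $a_i$ and $b_1$ are non-constant. It remains to number the variables
block by block.
\end{proof}

\section{Final step: Reading off the polytope}\label{FIN}

\begin{proof}[Proof of Theorem \ref{Main}]
Take the equations as in Theorem~\ref{RED}, and record each $z\in N_\R$ by its
values $z_1,\dots,z_n$ on the exponents of $u_1,\dots,u_n$. These exponents
generate the semigroup $\sigma^\vee\cap M$, and hence the group $M$. A vector
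$z\in\Z^n$ therefore belongs to $N$ if and only if the substitution
$x_j\mapsto t^{z_j}$ factors through $R$, i.e., annihilates all $f_i$. Let
$\beta_i(z)$ be the scalar product of $z$ with the exponent vector of $b_i$.
Then
\[
N=\Bigl\{z\in\Z^n\ \Big|\ \sum_{j\in B_i}z_j=\beta_i(z)\ \text{ for }
1\le i\le r\Bigr\},\qquad \sigma=N_\R\cap\R^n_{\ge0}.
\]
Define $h\in M$ by $h(z)=\sum_{j\in B_0}z_j$. If $z\in\sigma$ and $h(z)=0$,
then the coordinates of $z$ vanish successively on $B_0,B_1,\dots,B_r$. Hence
$\sigma$ is the cone over the polytope $P=\sigma\cap\{h=1\}$. With $\beta_0$
denoting the constant function $1$, we have
\[
P=\Bigl\{z\in\R^n_{\ge0}\ \Big|\ \sum_{j\in B_i}z_j=\beta_i(z)\ \text{ for }
0\le i\le r\Bigr\}.
\]
The lattices $N$ and $\Z^n$ have the same points in the affine hull of $P$. By
\S\,\ref{GLOS}\,\textsf{(b)} it is thus enough to show that $P\subset\R^n$ is
a lattice polytope with a b.c.-triangulation.

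For $k\in B_i$ put
\[
\ell_k=\beta_i(z)-\sum_{j\in B_i,\ j<k}z_j .
\]
By Theorem~\ref{RED} this is an affine function of $z_1,\dots,z_{k-1}$ alone,
with integer coefficients. Starting from the point $P_0=\R^0$, define
$P_k\subset P_{k-1}\times\R$ by the condition
\[
z_k=\ell_k\quad\text{if $k$ is the last index of its block},\qquad
0\le z_k\le\ell_k\quad\text{otherwise}.
\]
By induction, $\ell_k\ge0$ on $P_{k-1}$ and $P_k\subset\R^k_{\ge0}$: if $k$ is
the first index of $B_i$, then $\ell_k=\beta_i$ has non-negative coefficients,
and otherwise $\ell_k=\ell_{k-1}-z_{k-1}$. This gives $P_n\subset P$.
Conversely, on $P$ we have $\ell_k=\sum_{j\in B_i,\,j\ge k}z_j$, so that
$P\subset P_n$.

Thus $P=P_n$ arises from a point by forming graphs and chimneys, and $n$
applications of Lemma~\ref{CHIM} finish the proof.
\end{proof}

\begin{example}
Let $G$ consist of all diagonal matrices in $\mathrm{SL}(3,\C)$ whose order
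divides $m\ge2$. The invariants $y_1y_2y_3,\,y_1^m,\,y_2^m,\,y_3^m$ satisfy
the single equation $x_2x_3x_4=x_1^m$, so $B_0=\{1\}$ and $B_1=\{2,3,4\}$. The
four conditions are
\[
z_1=1,\qquad 0\le z_2\le mz_1,\qquad 0\le z_3\le mz_1-z_2,\qquad
z_4=mz_1-z_2-z_3 .
\]
They lead from a point, through a segment of length $m$, to the $m$-fold
dilation of a basic triangle. This is the junior simplex of $G$.
\end{example}

\section{Concluding comments}\label{COM}

\noindent
(i) The proof extends to every normal affine toric variety $U_\sigma$ which is
locally a complete intersection. Splitting off a torus factor, we may assume
that $\dim\sigma=d$. Grade $R=\C[\sigma^\vee\cap M]$ by an interior lattice
point of $\sigma$, and write $R=A/I$ as in \S\,\ref{GLOS}\,\textsf{(d)}. The
group $G$ was needed only to provide homogeneous elements $g_1,\dots,g_d$ and
$c$ with the properties (i)--(iii) in the proof of Lemma~\ref{SQF}.

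In general, let $g_1,\dots,g_d$ be homogeneous representatives of a
homogeneous system of parameters of $R$, and let $c$ represent a non-zero
element of top degree of $R/(g_1,\dots,g_d)$. The first two properties are
then clear. For the third, note that $\varphi$ induces the endomorphism
$\chi^m\mapsto\chi^{2m}$ of $R$. Define a linear map $\rho:R\to R$ by
$\rho(\chi^m)=\chi^{m/2}$ for $m\in2M$, and $\rho(\chi^m)=0$ otherwise. It
satisfies $\rho(1)=1$ and $\rho(\varphi(p)q)=p\,\rho(q)$. An equation
$\varphi(c)=\sum_k\varphi(g_k)q_k$ in $R$ would therefore give
$c=\sum_kg_k\,\rho(q_k)$, against the choice of $c$.

The rest of \S\S\,\ref{EQS}--\ref{FIN} applies word for word. So we also
recover the main theorem of \cite{DHaZ}, together with the part of Nakajima's
theorem \cite{Nak} on which it depends: the polytope of a toric complete
intersection is lattice-equivalent to an iterated chimney over a
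point.\medskip

\noindent
(ii) In the lexicographic order with $x_n>\dots>x_1$, the equations of
Theorem~\ref{RED} have the pairwise coprime initial terms $a_1,\dots,a_r$.
They therefore form a Gr\"obner basis with squarefree initial ideal, in any
codimension (cf.\ \cite[\S\,2]{DHS} for codimension two). Normality cannot be
dropped here, as the cusp $x_1^2=x_2^3$ shows.\medskip

\noindent
(iii) Commutativity of $G$ is what makes the equations binomial. It was
conjectured in \cite[Conj.~1.1]{DHZ} that non-abelian c.i.-quotients have
projective crepant resolutions as well, but a recent preprint of Burek and
Cynk \cite{BC} gives counterexamples in every dimension $d\ge4$. One may still
ask which non-abelian c.i.-quotients have such resolutions.

\end{document}
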